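\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\core}{core}
\renewcommand{\subset}{\subseteq}

\title{Tur\'an Densities of Infinite Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a graph on $\N$ with at least $3n^2/8$ edges inside $\{1,\dots,n\}$ for all large $n$ contains an infinite increasing path, and that the constant $3/8$ cannot be lowered. This solves a problem of Czipszer, Erd\H{o}s and Hajnal from 1962. We also find the second-order term, and show that the corresponding constant for increasing paths of length $k$ is $\frac38-(\frac12+o(1))(\frac{\pi}{2k})^{2/3}$. Finally, we prove an Erd\H{o}s--Stone theorem for infinite graphs of bounded degree and subexponential growth.
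\end{abstract}

\section{Introduction}
How many edges force a long path? For finite graphs the answer is the theorem of Erd\H{o}s and Gallai~\cite{EGallai}, whose Ramsey counterpart is the theorem of Gerencs\'er and Gy\'arf\'as~\cite{GG}. Both questions can be asked for graphs on $\N$. The Ramsey question, raised by Erd\H{o}s and Galvin~\cite{EG}, was answered by Corsten, DeBiasio, Lamaison and Lang~\cite{CDLL}: the optimal upper density of a monochromatic path in a $2$-coloured $K_\N$ is $(12+\sqrt8)/17$. Later work dealt with more colours~\cite{DL} and with other graphs~\cite{CDM,Lam}. This paper is about the Tur\'an question, which is three decades older.

For a graph $G$ on $\N$, let $G_n$ be the subgraph induced by $[n]=\{1,\dots,n\}$ and put
\[p(G)=\liminf_{n\to\infty}\frac{e(G_n)}{n^2}.\]
(The upper limit forces nothing infinite, as a disjoint union of rapidly growing finite cliques shows.) A path is \emph{increasing} if it visits its vertices in increasing order. For $k\in\N\cup\{\infty\}$, let $p(k)$ be the supremum of $p(G)$ over all $G$ without an increasing path of $k$ edges.

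These notions go back to Czipszer, Erd\H{o}s and Hajnal~\cite{CEH}. They showed that $1/4$ is the threshold for an infinite path in arbitrary order. For increasing paths they proved that $1/4<p(\infty)<1/2$ and left the value open. They also proved that $p(k)=\frac14(1-\frac1k)$ for $k=2,3$ and asked whether this holds for all $k$. Dudek and R\"odl~\cite{DR} showed that it does not, and that $p(k)>\frac14+\frac1{200}$ for $k\ge162$. Peng and Timmons~\cite{PT} showed that the formula fails already for $k=4$.

We prove that $p(\infty)=3/8$, with a sharp second-order term.

\begin{theorem}\label{thm:lower}
For every $c>1/32$, there is a graph $G$ on $\N$ without an infinite increasing path such that $e(G_n)\ge(3/8-c/\log^2n)n^2$ for all large $n$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $e(G_n)\ge\big(3/8-1/(32\log^2n)\big)n^2$ for all large $n$, then $G$ contains an infinite increasing path. If $p(G)>3/8$, then there is such a path $v_1v_2\dots$ with $v_j\le C^j$ for some constant $C$ and all $j$.
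\end{theorem}

Exponential growth cannot be improved for any $p(G)<1/2$, as one sees from complete multipartite graphs whose parts are intervals of geometrically increasing length. Next, we determine the first two terms of $p(k)$.

\begin{theorem}\label{thm:finite}
As $k\to\infty$, we have $\displaystyle p(k)=\frac38-\Big(\frac12+o(1)\Big)\Big(\frac{\pi}{2k}\Big)^{2/3}$.
\end{theorem}

This is incompatible with the bound $p(k)\le1/3$ stated in~\cite{DR}. For this reason we give a separate short proof that $p(1250)>1/3$ (Proposition~\ref{prop:simple}), which can be checked independently of the rest of the paper.

Our last result extends the threshold for paths in arbitrary order to a large class of graphs. A connected graph has \emph{subexponential growth} if the number $b_j$ of vertices within distance $j$ of a fixed vertex satisfies $b_j^{1/j}\to1$.

\begin{theorem}\label{thm:stone}
Let $H$ be a connected infinite graph with bounded degree, subexponential growth and chromatic number $r$. Then every graph $G$ on $\N$ with $p(G)>\frac12(1-\frac1r)$ contains a copy of $H$ whose vertex set has positive upper density.
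\end{theorem}

Thus $r$ takes the place of the $r-1$ in the Erd\H{o}s--Stone theorem~\cite{ES}. The constant is best possible whenever $H$ contains the $(r-1)$-th power of an infinite path. This covers all bipartite $H$, such as the grids $\mathbb Z^d$, as well as the triangular lattice and all powers of paths. The growth condition cannot be omitted (see Section~\ref{sec:stone}).

The theorem of~\cite{CDLL} comes down to whether a second-order linear recurrence changes sign. In our first three theorems this role is played by the equation $y'=-2(\eps+y^2)$, which is the Riccati form of $u''+4\eps u=0$. The constant $1/32$ corresponds to Kneser's oscillation criterion~\cite{Kneser}. A second-order term of order $n^2/\log^2n$ appears already in~\cite{CEH}, for $k=2$. The ideas of moving mass gradually between two levels and of following a median were suggested by the bound $3/4$ for cycles of non-transitive dice~\cite{Usiskin}.

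We do not determine $p(k)$ exactly for any fixed $k\ge4$. It would also be interesting to find the threshold for the square of an infinite increasing path.

\section{Notation}
Logarithms are natural unless a base is shown. We write $m(n)=\binom n2-e(G_n)$ for the number of non-edges of $G_n$. For $A\subset\N$, let $\cut_A(n)$ be the number of pairs $u<v\le n$ with $u\in A$ and $v\notin A$. We call $A$ \emph{closed} in $G$ if no pair $u<v$ with $u\in A$ and $v\notin A$ is an edge. In that case $\cut_A(n)\le m(n)$. Given $h\colon\N\to\mathbb Z$, let $G(h)$ be the graph in which $u<v$ are adjacent if and only if $h(u)<h(v)$. If $h$ takes at most $k$ values, then $G(h)$ has no increasing path of $k$ edges.

For a measurable $w\colon(0,\infty)\to[0,1]$, put $a(x)=\int_0^xw$ and $F(x)=\int_0^xa$. Then
\begin{equation}\label{eq:cut}
\iint_{0<u<v<x}w(u)(1-w(v))\,du\,dv=F(x)-\frac{a(x)^2}2 .
\end{equation}
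When $w(u)=\mathbf 1_A(\lceil u\rceil)$, we write $a_A$ and $F_A$, and \eqref{eq:cut} reads $\cut_A(n)=F_A(n)-a_A(n)^2/2$. We often use the variable $s=\log x$ and the functions
\[y(s)=\frac{a(x)}x-\frac12,\qquad z(s)=\frac{2F(x)}{x^2}-\frac12 .\]
They take values in $[-\frac12,\frac12]$ and satisfy (the first equation almost everywhere)
\begin{equation}\label{eq:yz}
y'=w(e^s)-\tfrac12-y,\qquad z'=2(y-z),\qquad F-\frac{a^2}2=\Big(\frac14+z-y-y^2\Big)\frac{x^2}2 .
\end{equation}

\section{Lower bounds}\label{sec:lower}
All constructions in this section rest on one idea. An old clique is replaced by a new one so slowly that the two are interleaved at every scale, and the only missing pairs are those in which an old vertex precedes a new one. If the old clique has share $\alpha$, this is a proportion of about $\alpha(1-\alpha)\le1/4$ of all pairs.

\begin{proposition}\label{prop:simple}
For every $L\in\N$, we have $p(2L^2)\ge3/8-1/L$. In particular $p(1250)>1/3$.
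\end{proposition}
\begin{proof}
Let $f(n)=(\log n)/L$, let $\xi_1,\xi_2,\dots$ be independent and uniform in $[0,1)$, and put
\[i(n)=\lfloor f(n)+\xi_n\rfloor,\qquad h(n)=\lfloor L^2f(n)\rfloor-L^2i(n).\]
Then $h$ takes at most $2L^2$ values. If $u<v$ is a non-edge of $G(h)$, then $i(u)<i(v)$ or $\lfloor L^2f(u)\rfloor=\lfloor L^2f(v)\rfloor$. For given $v$, the second alternative holds for at most $v/L$ values of $u$.

The first alternative has probability at most $\frac14+f(v)-f(u)$. Indeed, $i(v)$ differs from $\lfloor f(u)+\xi_v\rfloor$ with probability at most $f(v)-f(u)$, and the latter is an independent copy of $i(u)$, which takes at most two values. Since $\sum_{u<v}\log(v/u)\le v$, the expectation of $m(n)$ is at most $\sum_{v\le n}(\frac14+\frac2L)v$. Each $\xi_u$ changes $m(n)$ by at most $n$. So by the bounded differences inequality and the Borel--Cantelli lemma, almost surely $m(n)\le(\frac18+\frac1L)n^2+O(n^{5/3})$.
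\end{proof}

To obtain the second-order terms, we let the old clique fade as fast as the number of edges allows. Let $\frac12\le\lambda\le2$, $0<\kappa\le\frac1{10}$ and $s_0\ge0$. Let $\eps\colon[s_0,\infty)\to(0,\infty)$ be continuously differentiable with $|\eps'|\le\kappa\eps$, and extend it to the left as a constant. Define $y$ by $y(s)=1/2$ for $s\le s_0$ and
\[y'=-\min\{g,\tfrac12+y\}\quad\text{for }s>s_0,\qquad\text{where}\quad g=\min\{\lambda\sigma,\kappa^2\},\quad\sigma=\eps+y^2 .\]
The function $a(x)=x(\frac12+y(\log x))$ has derivative $w=\frac12+y+y'\in[0,1]$. With $a(0)=0$, we call
\[A=\{n\in\N:\lfloor a(n)\rfloor>\lfloor a(n-1)\rfloor\}\]
the \emph{fading set} with these parameters. It contains every $n\le e^{s_0}$, and $|A\cap[n]|=\lfloor a(n)\rfloor$.

\begin{lemma}\label{lem:fading}
The following hold.
\begin{enumerate}[(i)]
\item For all $s,t$, we have $\sigma(t)\le e^{4\kappa|s-t|}\sigma(s)$ and $g(t)\le e^{4\kappa|s-t|}g(s)$.
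\item If $y$ takes a negative value, then there is $s_1$ such that $y'=-g$ on $(s_0,s_1)$, $g=\kappa^2$ on $[s_1,\infty)$, and $\max A\le e^{s_1}+1$.
\item With $y$ and $\sigma$ evaluated at $\log n$ and an absolute implied constant,
\[\cut_A(n)\le\Big(\frac14-y^2+\frac{\lambda\sigma}{2-4\kappa}\Big)\frac{n^2}2+O(n).\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|y'|\le g\le\kappa\sqrt{\lambda\sigma}$, so $|\sigma'|\le\kappa\eps+2|y||y'|\le4\kappa\sigma$. This gives (i).

Once $y$ is negative, $g$ stays bounded away from zero, so $\frac12+y$ reaches $\kappa^2$ at some time $s_1$. Before $s_1$ we have $y'=-g$. After $s_1$ we have $g=\kappa^2$ and $w=0$. This gives (ii).

Finally, \eqref{eq:yz} gives $(z-y)'=-2(z-y)-y'$, and $z=y$ on $(-\infty,s_0]$. Hence, by (i),
\[z(s)-y(s)=\int_0^\infty e^{-2t}|y'(s-t)|\,dt\le\frac{\lambda\sigma(s)}{2-4\kappa}.\]
As $|a_A-a|\le2$, part (iii) follows from \eqref{eq:cut} and \eqref{eq:yz}.
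\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $b$ with $1/16<b<2c$, then $\lambda\in[1,2)$ with $\lambda^2b>1/4$, and then $\kappa$ with $\lambda\le2-4\kappa$. For an integer $N\ge e^{2/\kappa}$, let $A(N)$ be the fading set with $s_0=\log N$ and $\eps(s)=b/s^2$.

We claim that $y$ takes a negative value. Otherwise $y$ decreases to a non-negative limit, which must be $0$ since $y'$ would else be bounded away from zero. So $y'=-\lambda\sigma$ for large $s$, and $\phi=sy\ge0$ satisfies
\[s\phi'=\phi-\lambda\phi^2-\lambda b\le\frac1{4\lambda}-\lambda b<0 .\]
This forces $\phi\to-\infty$, a contradiction. By Lemma~\ref{lem:fading}, the set $A(N)\supseteq[N]$ is therefore finite and
\[\cut_{A(N)}(n)\le\Big(\frac18+\frac b{2\log^2n}\Big)n^2+O(n)\qquad\text{for }n\ge N.\]

Choose $N_1<N_2<\cdots$ such that the sets $A_i=A(N_i)$ satisfy $N_{i+1}\ge(\max A_i)^2$. Join $u<v$ unless $u\in A_i$ and $v\notin A_i$ for some $i$. Every vertex lies in a finite closed set, so there is no infinite increasing path. Let $N_i\le n<N_{i+1}$. The sets $A_j$ with $j>i$ cause no non-edges in $[n]$, and those with $j<i$ lie in $[1,\sqrt n]$. Hence $m(n)\le\cut_{A_i}(n)+n^{3/2}$, which suffices as $b/2<c$.
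\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:finite}]
Fix $\lambda\in[\frac12,1)$, and fix $\kappa$ small in terms of $\lambda$. Let $\eps>0$ be a small constant, and let $y,\sigma,g$ be the functions above for $s_0=0$. Since $g$ is bounded away from zero, Lemma~\ref{lem:fading}(ii) applies. Put
\[P=s_1+2\log(1/\eps),\qquad K=\Big\lceil\int_0^P\frac{ds}{2g}\Big\rceil .\]
On $(0,s_1)$ we substitute $y$ for $s$ and use $g^{-2}\le(\lambda\sigma)^{-2}+\kappa^{-4}$. This gives
\begin{equation}\label{eq:K}
2K\le\int_{-\infty}^\infty\frac{dy}{\lambda^2(\eps+y^2)^2}+O_\kappa\Big(\log\frac1\eps\Big)=\frac{\pi}{2\lambda^2\eps^{3/2}}+O_\kappa\Big(\log\frac1\eps\Big).
\end{equation}
Cut $[0,P)$ into consecutive intervals $J_1,\dots,J_K$, on each of which the integral of $1/(2g)$ is at most $1$. Each $J_j$ has length at most $2\kappa^2$. So by Lemma~\ref{lem:fading}(i), its length is at most $(2+O(\kappa))g(t)$ for every $t\in J_j$.

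For $i\ge0$ and $j\in[K]$, call $I_{i,j}=\{x:\log x-iP\in J_j\}$ a \emph{block} of \emph{round} $i$. Let $A_i$ be the fading set with $s_0=iP$, whose function $y$ is a translate of ours. For an integer $n\in I_{i,j}$, put
\[h(n)=\begin{cases}K+j&\text{if }n\in A_i,\\ j&\text{otherwise.}\end{cases}\]

We bound $m(n)$ in $G(h)$, where $\log n=iP+s$ with $i\ge1$ and $0\le s<P$. At most $\eps^2n^2+n$ pairs $u<v\le n$ have $u\le\max A_{i-1}$. Every larger vertex of $[n]$ either belongs to round $i$, or belongs to round $i-1$, lies in $A_i$ and has $h$-value equal to the index $j$ of its block. So each remaining non-edge is either counted by $\cut_{A_i}(n)$, or is a \emph{tie}: a pair in one block of round $i-1$ or $i$ with both or neither of its vertices in $A_i$.

Let $I$ be the intersection of such a block with $(0,n]$, and let $\alpha$ be the average over $I$ of the function $w$ belonging to $A_i$. For every $x\in I$ and $t=\log x-iP$, we have
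\[|I|\le(2+O(\kappa))g(t)x\qquad\text{and}\qquad|\alpha-\tfrac12|\le|y(t)|+2\kappa^2 .\]
(This includes round $i-1$, where $g(t)=\kappa^2$.) Up to $O(n)$, the number of ties in $I$ is
\[\Big(\frac12+2\big(\alpha-\tfrac12\big)^2\Big)\frac{|I|^2}2\le\int_I\Big(\frac12+4y^2+O(\kappa)\Big)g\,x\,dx\le\Big(\frac\lambda2+O(\kappa)\Big)\int_I\sigma x\,dx,\]
where we used $g\le\lambda\sigma$ and $gy^2\le\kappa^2\sigma$. By Lemma~\ref{lem:fading}(i), the integral of $\sigma x$ over $(0,n]$ is at most $\sigma(s)n^2/(2-4\kappa)$. Adding the bound of Lemma~\ref{lem:fading}(iii), we obtain
\[m(n)\le\Big(\frac14-y(s)^2+(\lambda+O(\kappa))\sigma(s)+2\eps^2\Big)\frac{n^2}2+O(Kn)\le\Big(\frac18+\frac\eps2+\eps^2\Big)n^2+O(Kn).\]
Thus $p(2K)\ge3/8-\eps/2-\eps^2$. For large $k$, the choice $\eps=\lambda^{-2}(\pi/2k)^{2/3}$ gives $2K\le k$ by \eqref{eq:K}. As $\lambda<1$ was arbitrary, the bound follows.
\end{proof}

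\section{Upper bounds}\label{sec:upper}
We now prove Theorem~\ref{thm:upper} and the upper bound in Theorem~\ref{thm:finite}. Both proofs use that a closed set which holds a weighted majority, in the sense that $F_A(n)$ exceeds about $n^2/4$, can lose it only at the cost of about $n^2/8$ non-edges.

\subsection{From closed sets to infinite paths}
Let $G$ be as in Theorem~\ref{thm:upper}, and put $B(x)=x^2\big(\frac14+\frac1{8\log x}\big)$.

\begin{lemma}\label{lem:barrier}
There is $n_0$ such that the following holds. If $A$ is closed and $F_A(n)\ge B(n)$ for some $n\ge n_0$, then $(F_A(t)-B(t))/t\to\infty$ as the integer $t$ tends to infinity.
\end{lemma}

We first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call $S$ \emph{heavy at $n$} if $n\ge n_0$, $S\subset[n]$ and $F_S(n)\ge B(n)$. The set $S_0=[n_0]$ is heavy at $n_0$.

Suppose that $S_i$ is heavy at $n_i$, and let $A$ be the smallest closed set containing $S_i$. By Lemma~\ref{lem:barrier}, there is $n_{i+1}>n_i$ with
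\begin{equation}\label{eq:next}
F_A(n_{i+1})\ge B(n_{i+1})+n_in_{i+1}.
\end{equation}
Since $F_{S_i}(n_{i+1})\le n_in_{i+1}$, the set $S_{i+1}=(A\sm S_i)\cap[n_{i+1}]$ is heavy at $n_{i+1}$. Each of its vertices is the end of an increasing path with at least one edge that starts in $S_i$.

The sets $S_i$ are finite and non-empty. By K\H{o}nig's infinity lemma, there are $u_i\in S_i$ such that an increasing path with at least one edge leads from $u_i$ to $u_{i+1}$ for every $i\ge0$. These paths form an infinite increasing path, whose $(i+1)$-th vertex is at most $n_i$.

Now suppose that $m(n)\le(\frac18-\delta)n^2$ for all $n\ge n_0$, where $0<\delta\le\frac18$ and $n_0\ge1/\delta$. We run the same argument with $B(x)=x^2/4$. If $A$ is closed and $F_A(n)\ge B(n)$ with $n\ge n_0$, then $a_A(n)^2\ge2F_A(n)-2m(n)\ge(\frac12+\delta)^2n^2$. So $F_A-B$ increases by at least $\delta n/2$ from $n$ to $n+1$. By induction, \eqref{eq:next} holds with $n_{i+1}=\lceil1+4/\delta\rceil n_i$, which gives the second statement.
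\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
With $s=\log x$, we have $B'(x)=x\big(\frac12+\frac1{4s}-\frac1{8s^2}\big)$ and hence
\[B(x)-\frac{B'(x)^2}2=x^2\Big(\frac18+\frac1{32s^2}+\frac1{32s^3}-\frac1{128s^4}\Big).\]
Let $n$ be large and $F_A(n)\ge B(n)$. As $\cut_A(n)\le m(n)\le\big(\frac18+\frac1{32\log^2n}\big)n^2$, we get
\[a_A(n)^2\ge2B(n)-2m(n)\ge B'(n)^2+\frac{n^2}{32\log^3n}.\]
Therefore $a_A(n)\ge B'(n)+n/(64\log^3n)$. Also $F_A(n+1)-F_A(n)\ge a_A(n)$ and $B(n+1)-B(n)\le B'(n)+1$. So $F_A-B$ increases by at least $n/(64\log^3n)-1>0$ from $n$ to $n+1$. By induction this holds at all later times, and the lemma follows.
\end{proof}

\subsection{Levels and oscillation}
The upper bound in Theorem~\ref{thm:finite} follows from the next lemma, applied with $\eps=((1-2\gamma)\pi/2k)^{2/3}$.

\begin{lemma}\label{lem:levels}
For every $\gamma>0$, the following holds for all sufficiently small $\eps>0$. If $G$ has no increasing path of $k$ edges and $p(G)>3/8-\eps/2$, then $k\ge(1-\gamma)\pi/(2\eps^{3/2})$.
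\end{lemma}

We split the vertices into high and low levels and show that the high ones must at some point lose the majority. This can only happen slowly, and meanwhile both halves must keep moving to new levels.

Fix $L>0$, $q>1$ and $R\in\N$, to be chosen in terms of $\gamma$, and put $\eta=L\sqrt\eps$. In this subsection, asymptotic notation refers to $\eps\to0$. It may depend on $L,q,R$, but on nothing else.

Let the \emph{level} $h(v)\in[k]$ be the largest number of vertices of an increasing path ending in $v$, and put $h(u)=h(\lceil u\rceil)$ for real $u>0$. A pair of reals $0<u<v$ is \emph{bad} if $h(u)\ge h(v)$. Bad pairs of integers are non-edges. So there is $s_0$ such that, whenever $\log x\ge s_0$, the bad pairs with $v<x$ have measure at most $(\frac14+\eps)x^2/2$.

For real $\theta\in[0,k]$, let $w_\theta(u)=\min\{1,\max\{0,h(u)-\theta\}\}$, with associated functions $y_\theta$ and $z_\theta$. Note that $z_0\equiv\frac12$, $z_k\equiv-\frac12$ and $|z_\theta-z_{\theta'}|\le|\theta-\theta'|$. Dropping the index $\theta$, put
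\[T(x)=\iint_{\substack{u<v<x\\(u,v)\text{ bad}}}\big(w(u)w(v)+(1-w(u))(1-w(v))\big)\,du\,dv,\qquad\tau(s)=\frac{2T(x)}{x^2}.\]
If $u<v$ and $w(u)(1-w(v))>0$, then $h(u)>\theta>h(v)-1$, so $(u,v)$ is bad. Hence $F-a^2/2+T$ is at most the measure of the bad pairs. With $\sigma=\eps+z^2$, it follows from \eqref{eq:yz} that
\begin{equation}\label{eq:key}
\tau\le\eps+y^2+y-z=\sigma+\frac{z'}2(1+y+z)\qquad\text{for }s\ge s_0 .
\end{equation}
Call an interval $J\subset[s_0,\infty)$ \emph{balanced} for $\theta$ if it has length at least $1$ and $|z_\theta|\le2\eta$ on $J$.

\begin{claim}\label{cla:blocks}
Let $J$ be balanced. Then $y=o(1)$ on $J$. Moreover, suppose that $x_j=q^jx_0$ and $\log x_j\in J$ for $0\le j\le N$, and let $I_j=(x_{j-1},x_j]$. Then there are positive integers $K_2,\dots,K_{N-1}$ with sum at most $k$ such that, for $2\le j\le N-1$, the pairs inside $I_j$ contribute at least $(1-o(1))|I_j|^2/(2K_j)$ to $T(x_j)$.
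\end{claim}
\begin{proof}
By \eqref{eq:yz}, the function $y-z=z'/2$ is $3$-Lipschitz. If $|y-z|=\delta$ at a point of $J$, then $z'$ has constant sign and $|z'|\ge\delta$ on a subinterval of $J$ of length $\delta/6$. So $\delta^2/6\le4\eta$. Thus $y$ and $z'$ are $o(1)$ on $J$. By \eqref{eq:key}, we have $\tau\le\xi^2$ on $J$ for some positive $\xi=o(1)$.

Let $\mu$ be one of the measures $w(u)\,du$ and $(1-w(u))\,du$. Since $y=o(1)$, we have $\mu(I_j)=(\frac12+o(1))|I_j|$. For $1\le j\le N-1$, let $\ell_j$ be the largest integer with $\mu\{u\in I_j:h(u)\ge\ell_j\}\ge\xi x_j$. Every $u$ in this set forms a bad pair with every $v\in I_{j+1}$ of level at most $\ell_j$. Therefore
\[\mu\{v\in I_{j+1}:h(v)\le\ell_j\}\le\frac{T(x_{j+1})}{\xi x_j}=o(|I_{j+1}|).\]
So for $2\le j\le N-1$, all but $o(|I_j|)$ of the measure of $I_j$ lies on levels in $(\ell_{j-1},\ell_j]$. In particular $K_j^\mu:=\ell_j-\ell_{j-1}$ is positive. Pairs of equal level are bad, and by the Cauchy--Schwarz inequality those in $I_j$ have $(\mu\times\mu)$-measure at least $(1-o(1))|I_j|^2/(8K_j^\mu)$.

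Let $K_j$ be the sum of the two values $K_j^\mu$. The sum of their reciprocals is at least $4/K_j$, which gives the stated contribution. Finally, each level $\ell_j$ has positive $\mu$-measure. So it lies in $(\theta,k]$ for the first measure and in $[1,\theta+1)$ for the second. Hence $\sum_jK_j\le(k-\theta)+\theta=k$.
\end{proof}

In particular $N\le k+2$, so every balanced interval is bounded.

\begin{claim}\label{cla:passage}
There are $\theta$ and $s_0\le s'<s''$ with $z_\theta(s')=\eta$, $z_\theta(s'')=-\eta$ and $|z_\theta|\le\eta$ on $[s',s'']$.
\end{claim}
\begin{proof}
Let $\Theta$ be the set of all $\theta$ with $z_\theta(s)\ge\eta$ for some $s\ge s_0$. As $0\in\Theta$ and $k\notin\Theta$, there are $\theta\in\Theta$ and $\theta'\notin\Theta$ with $|\theta-\theta'|\le\eta$. Then $z_\theta<2\eta$ on $[s_0,\infty)$. Balanced intervals are bounded, so after a time $s\ge s_0$ with $z_\theta(s)\ge\eta$ there is a first time $s''$ with $z_\theta(s'')=-\eta$. Let $s'$ be the last time before $s''$ with $z_\theta(s')=\eta$.
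\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Take $\theta$ and $J=[s',s'']$ from Claim~\ref{cla:passage}. On $J$ we have $1+y+z\ge1/3$, so \eqref{eq:key} gives $z'\ge-6\sigma\ge-6(1+L^2)\eps$. Hence $J$ has length $\Omega(\eps^{-1/2})$ and is balanced.

Apply Claim~\ref{cla:blocks} with $x_0=e^{s'}$ and $N$ maximal, and let $J'=[\log x_{R+1},\log x_N]$. As $J\sm J'$ has length $O(1)$, the values of $z$ at the two ends of $J'$ are $\eta-O(\eps)$ and $-\eta+O(\eps)$. Therefore
\begin{equation}\label{eq:int}
\int_{J'}\frac{-z'}{\sigma^2}\,ds=(1-o(1))\,\eps^{-3/2}\int_{-L}^L\frac{dt}{(1+t^2)^2}.
\end{equation}
By Claim~\ref{cla:blocks}, we have $\tau>0$ and $1+y+z=1+o(1)$ on $J'$. Since $\sigma-\tau\le\sigma^2/(4\tau)$, inequality \eqref{eq:key} yields
\begin{equation}\label{eq:point}
\frac{-z'}{\sigma^2}\le\frac{1+o(1)}{2\tau}\qquad\text{on }J'.
\end{equation}

Put $Q=\sum_{i=1}^Rq^{-2i}$. Let $e^s\in I_n$ with $R+2\le n\le N$. Then $|I_{n-i}|\ge(1-1/q)q^{-i}e^s$, so Claim~\ref{cla:blocks} and the Cauchy--Schwarz inequality give
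\[\tau(s)\ge(1-o(1))\Big(1-\frac1q\Big)^2\sum_{i=1}^R\frac{q^{-2i}}{K_{n-i}}\ge(1-o(1))\frac{(1-1/q)^2Q^2}{\sum_{i=1}^Rq^{-2i}K_{n-i}}.\]
We integrate over $s$, sum over $n$ and use $\sum_jK_j\le k$. This gives
\begin{equation}\label{eq:sum}
\int_{J'}\frac{ds}{2\tau}\le(1+o(1))\frac{\log q}{2(1-1/q)^2Q}\,k .
\end{equation}
The fraction on the right of \eqref{eq:sum} tends to $1$ if first $R\to\infty$ and then $q\to1$. The integral on the right of \eqref{eq:int} tends to $\pi/2$ as $L\to\infty$. For suitable $L,q,R$, the lemma thus follows from \eqref{eq:int}, \eqref{eq:point} and \eqref{eq:sum}.
\end{proof}

\section{Graphs of subexponential growth}\label{sec:stone}
We begin with the examples promised after Theorem~\ref{thm:stone}. Partition $\N$ into residue classes modulo $r$. Make $r-2$ of the classes independent sets, each joined to all vertices outside it. On the union $W$ of the other two classes, take disjoint cliques on $W\cap\{1\}$ and on the sets $W\cap(i!,(i+1)!]$ for $i\ge1$. Then
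\[m(n)\le(r-2)\frac{n^2}{2r^2}+\frac{n^2}{r^2}+o(n^2)=\frac{n^2}{2r}+o(n^2).\]
In a copy of the $(r-1)$-th power of an infinite path, any $r$ consecutive vertices would include two vertices of $W$. This would give an infinite path inside $W$, which does not exist. So the constant is best possible for the graphs stated.

Next, join $u<v$ whenever $v\le Du$. This graph has $p(G)=\frac12(1-\frac1D)$, and its balls of radius $j$ have $O(D^j)$ vertices. It therefore contains no $(D+2)$-regular tree, so the growth condition is needed.

We turn to the proof of Theorem~\ref{thm:stone}. Fix $G$, $H$ and $r\ge2$ as in the statement, and let $\Delta$ be the maximum degree of $H$. A pair $(X,Y)$ of finite non-empty subsets of $\N$, not necessarily disjoint, is \emph{$(\eps,d)$-dense} if at least $d|X'||Y'|$ pairs in $X'\times Y'$ are edges whenever $X'\subset X$, $Y'\subset Y$, $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$.

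\begin{definition}[Ladder]
An \emph{$(\eps,d)$-ladder} is a family of sets $V_a^t$, for $t\in\N$ and $a\in[r]$, such that $(V_a^t,V_b^{t'})$ is $(\eps,d)$-dense whenever $a\ne b$ and $|t-t'|\le1$.
\end{definition}

\begin{lemma}\label{lem:ladder}
There is $d\in(0,1)$ such that, for every $\eps\in(0,1)$, there are $C,q>1$ and an $(\eps,d)$-ladder with $V_a^t\subset[1,Cq^t]$ and $|V_a^t|\ge q^t/C$ for all $t$ and $a$.
\end{lemma}

\subsection{From ladders to embeddings}
We use the greedy embedding of Graham, R\"odl and Ruci\'nski~\cite{GRR}, one layer at a time as in the bandwidth theorem~\cite{BST}.

\begin{proof}[Proof of Theorem~\ref{thm:stone}]
Apply Lemma~\ref{lem:ladder} with $\eps=d^\Delta/(2\Delta)$. Fix a root and a proper $r$-colouring of $H$, and let $b_j$ be the size of the ball of radius $j$ around the root. By subexponential growth, $b_j^*=\max_{i\ge j}b_iq^{j-i}$ exists. We have $b_j\le b_j^*\le b_{j+1}^*\le qb_j^*$. If the maximum is attained at $i$, then $b_i^*=b_i$, so this equality holds infinitely often.

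Put $K=4C/d^\Delta$ and $\psi(j)=\lceil\log_q(Kb_j^*)\rceil$, so that $\psi(j+1)-\psi(j)\in\{0,1\}$. For a vertex $x$ of colour $a$ at distance $j$ from the root, let $V_x=V_a^{\psi(j)}$. Then $(V_x,V_{x'})$ is $(\eps,d)$-dense for every edge $xx'$ of $H$.

Embed the vertices in order of their distance from the root. For an unembedded vertex $x$, let $C_x$ consist of the vertices of $V_x$ that are adjacent to the images of all its embedded neighbours. We maintain that $|C_x|\ge d^i|V_x|$, where $i$ is the number of these neighbours. Suppose that $x$ is next and has distance $j$ from the root. For each unembedded neighbour $x'$, fewer than $\eps|V_x|$ vertices of $V_x$ have fewer than $d|C_{x'}|$ neighbours in $C_{x'}$. Excluding these leaves at least $d^\Delta|V_x|/2\ge2b_j$ vertices of $C_x$. Fewer than $b_j$ vertices are in use, so $x$ can be embedded.

The ball of radius $j$ is mapped into $[1,CqKb_j^*]$. Hence the copy has upper density at least $1/(CqK)$.
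\end{proof}

\subsection{From cores to ladders}
Fix $\alpha$ with $1-1/r<\alpha<2p(G)$. A \emph{core} is a finite non-empty set $U$ in which every vertex has at least $\alpha|U|$ neighbours. For a finite set $U$, let $\core(U)$ be obtained by repeatedly deleting the smallest vertex whose degree in the current set is less than $\alpha$ times the size of that set. The next lemma, proved in the last subsection, links the cores at different scales.

\begin{lemma}\label{lem:cores}
There are $\xi\in(0,1)$ and $D,n_0\in\N$ such that, for every $n\ge n_0$, there are cores $U_0,\dots,U_D\subset[2n]$ with $U_0=\core([n])$ and $U_D=\core([2n])$ for which each $U_{i-1}\cap U_i$ contains at least $\xi n^r$ ordered $r$-cliques.
\end{lemma}

We also need two standard facts, whose short proofs we include. The first is a weak form of the regularity lemma of Duke, Lefmann and R\"odl~\cite{DLR}. For a graph $J$ on $[\ell]$ and finite non-empty sets $X_1,\dots,X_\ell\subset\N$, let $t(J;X)$ be the proportion of tuples $x\in X_1\times\dots\times X_\ell$ with $x_ix_j\in E(G)$ for all $ij\in E(J)$.

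\begin{lemma}\label{lem:dense}
For $\eps,\rho\in(0,1)$, there is $c=c(\eps,\rho)\in(0,1)$ such that the following holds. If $t(J;X)\ge\rho$, then there are $Y_i\subset X_i$ with $|Y_i|\ge c|X_i|$ and $t(J;Y)\ge\rho$ such that $(Y_i,Y_j)$ is $(\eps,\rho/2)$-dense for all $ij\in E(J)$.
\end{lemma}
\begin{proof}
Put $\delta=\eps^2\rho/6$ and start with $Y=X$. If some pair $(Y_i,Y_j)$ with $ij\in E(J)$ is not $(\eps,\rho/2)$-dense, the witnessing subsets split $\prod_aY_a$ into at most four boxes. One of them has relative size at least $\eps^2$ and $t$-value below $\rho/2$. For one of the others, the product of its relative size and the excess of its $t$-value over $t(J;Y)$ is therefore at least $\delta$. Passing to this box raises $t$ by at least $\delta$ and keeps at least a proportion $\delta$ of each set. This can happen at most $1/\delta$ times, so $c=\delta^{1/\delta}$ works.
\end{proof}

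The second fact is familiar from work on the P\'osa--Seymour conjecture~\cite{KSS}.

\begin{lemma}\label{lem:connect}
If a finite graph $J$ has minimum degree greater than $(1-1/r)|V(J)|$, then any two ordered $r$-cliques of $J$ are joined by a sequence of ordered $r$-cliques in which consecutive terms differ in at most one coordinate.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Any $r$ vertices have a common neighbour. Using it as a spare vertex, we can permute the coordinates of an $r$-clique arbitrarily. The neighbourhood of any vertex satisfies the hypothesis for $r-1$, so two $r$-cliques with a common vertex are joined. Finally, $J$ is connected and each of its edges lies in an $r$-clique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Take $\xi,D,n_0$ from Lemma~\ref{lem:cores}, and let $M$ be large in terms of $r$ and $\alpha$. Put
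\[\ell=M+2r,\qquad\rho_1=\xi/2^r,\qquad\rho_2=\rho_1^22^{-\ell^2},\qquad d=\rho_2/2 .\]
Given $\eps$, put $c_2=c(\eps,\rho_2)$ and then $c_1=c(c_2\eps,\rho_1)$.

Concatenate the sequences of Lemma~\ref{lem:cores} for $n=n_0,2n_0,4n_0,\dots$. We obtain cores $U_0,U_1,\dots$ such that, for $i\ge1$ and $n_i=2^{\lfloor(i-1)/D\rfloor}n_0$, we have $U_i\subset[2n_i]$ and $U_{i-1}\cap U_i$ contains at least $\xi n_i^r$ ordered $r$-cliques. Lemma~\ref{lem:dense} gives sets $T_1^i,\dots,T_r^i\subset U_{i-1}\cap U_i$, each of size at least $c_1\xi n_i$, which are pairwise $(c_2\eps,d)$-dense and satisfy $t(K_r;T^i)\ge\rho_1$.

We now connect $T^i$ to $T^{i+1}$ inside $U_i$. Let
\[X=(T_1^i,\dots,T_r^i,\underbrace{U_i,\dots,U_i}_{M},T_1^{i+1},\dots,T_r^{i+1}).\]
Choose one vertex from each of these $\ell$ sets, independently and uniformly, and let $J$ be the graph on $[\ell]$ recording their adjacencies. With probability at least $\rho_1^2$, the first $r$ and the last $r$ indices form cliques. All chosen vertices lie in the core $U_i$. So, conditionally on the first $r$ and last $r$ vertices, Hoeffding's inequality shows that $J$ has minimum degree greater than $(1-1/r)\ell$ with probability at least $1/2$. Hence some fixed graph $J$ with these properties has $t(J;X)\ge\rho_2$. Take sets $Y_1,\dots,Y_\ell$ from Lemma~\ref{lem:dense} with parameters $\eps$ and $\rho_2$.

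By Lemma~\ref{lem:connect}, there is a sequence of ordered $r$-cliques of $J$ from $(1,\dots,r)$ to $(\ell-r+1,\dots,\ell)$ that changes at most one coordinate at each step. By taking a shortest one and repeating terms, we may assume that it has exactly $\ell^r$ terms. Replace each index $j$ by $Y_j$, and concatenate the resulting sequences for $i=1,2,\dots$.

The result is an $(\eps,d)$-ladder. Within one sequence this follows from the choice of the $Y_j$. Where two sequences meet, the two $a$-th sets are subsets of the same set $T_a^{i+1}$, each of relative size at least $c_2$, and the sets $T_a^{i+1}$ are pairwise $(c_2\eps,d)$-dense. The sets of the $i$-th sequence lie in $[2n_i]$ and have size at least $c_1c_2\xi n_i$. So the lemma holds with $q=2^{1/(D\ell^r)}$ and a suitable $C$.
\end{proof}

\subsection{Chains of cores}
\begin{proof}[Proof of Lemma~\ref{lem:cores}]
For a finite set $U$, put $\phi(U)=e(G[U])-\alpha|U|^2/2-2|U|$. If $u\in U$ has $j$ neighbours in $U$, then
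\[\phi(U-u)-\phi(U)=\alpha|U|-j+2-\alpha/2 .\]
So deleting a vertex of degree less than $\alpha|U|+1$ increases $\phi$. As $\alpha<2p(G)$, there is $\gamma\in(0,1)$ with $\phi([n])\ge\gamma n^2$ for all large $n$.

Fix a large $n$, and call $U\subset[2n]$ \emph{good} if $\phi(U)\ge\gamma n^2$. The sets $[n],[n+1],\dots,[2n]$ are good. If $U$ is good, then $|U|\ge\sqrt\gamma\,n$ and $\core(U)$ is a good core. In a core $U$, any $r-1$ vertices have at least $|U|/r$ common neighbours. So every good core contains at least $\beta n^r$ ordered $r$-cliques, where $\beta=(\sqrt\gamma/r)^r$.

Put $t=\lceil2^{r+2}/\beta\rceil$ and $\xi=\beta/t$. Let $\Gamma$ be the graph on the good cores in which two are adjacent if they share at least $\xi n^r$ ordered $r$-cliques. Note that nested good cores are adjacent or equal.

We claim that if $v\in U$ and both $U$ and $U-v$ are good, then $\core(U)$ and $\core(U-v)$ lie in the same component of $\Gamma$. We use induction on $|U|$. If $U$ is a core, then the two cores are nested. Otherwise, let $u$ be the first vertex deleted from $U$, so that $U-u$ is good and $\core(U)=\core(U-u)$. We may assume that $u\ne v$. The degree of $u$ in $U-v$ is less than $\alpha|U-v|+1$, so $U-u-v$ is good as well. By induction, both $\core(U-u)$ and $\core(U-v)$ lie in the component of $\core(U-u-v)$. This proves the claim.

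Consequently, $\Gamma$ contains a path from $\core([n])$ to $\core([2n])$. If a shortest such path had at least $2t$ vertices, it would contain $t$ pairwise non-adjacent cores. Together they would contain at least
\[t\beta n^r-\binom t2\xi n^r\ge\frac{t\beta n^r}2>(2n)^r\]
ordered $r$-cliques, which is impossible. Repeating cores if necessary, we obtain the required sequence with $D=2t$.
\end{proof}

\end{document}
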